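\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\CK}{\mathrm{CKN}}
\newcommand{\CR}{\mathrm{CKN}_{\mathrm{rad}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\begin{document}
\title[Optimal symmetry range for CKN inequalities]{The optimal range of symmetry for a class of Caffarelli-Kohn-Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 26D10; Secondary 46E35, 49Q20.}
\keywords{Caffarelli-Kohn-Nirenberg inequality; Symmetry breaking; Maximizers; Sharp constants.}

\begin{abstract}
We study the maximizers of the Caffarelli-Kohn-Nirenberg inequality
\[
\Big(\int|u|^r\frac{dx}{|x|^s}\Big)^{1/r}\le C\Big(\int|\nabla u|^p\frac{dx}{|x|^\mu}\Big)^{a/p}\Big(\int|u|^q\frac{dx}{|x|^\theta}\Big)^{(1-a)/q},\qquad 0<a<1 .
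\]
Using the isoperimetric inequalities of Fan-Li-Zhang and McGillivray, we enlarge the symmetry range of Lam and Lu, and we prove that the new range is optimal in two senses. For $\theta=s$ it is the exact range for every choice of $p,q,r$. For $\mu\le0$ it describes exactly the weights that give symmetry for all $q<r$. We then prove a fourth order estimate at the threshold. It yields the exact range in the Dolbeault-Esteban family, where $\theta>s$, for $a$ close to $1$, and also for all norms close to the Euclidean one. Finally, we show that the Euclidean range fails for some norms, and that linear stability does not imply symmetry even when $\theta<s$.
\end{abstract}
\maketitle

\section{Introduction}

The best constant of a rotation invariant inequality is usually within reach only after its extremals have been shown to be radial. The Caffarelli-Kohn-Nirenberg (CKN) inequalities contain those of Sobolev, Hardy and Gagliardo-Nirenberg, and they are the standard example in which this symmetry may hold or fail according to the parameters.

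Let $N\ge2$, $p>1$, $p'=\frac p{p-1}$ and $q,r\ge1$. In the notation of Lam and Lu \cite{LL}, the three quantities involved are
\[
X(u)^p=\int_{\R^N}|\nabla u|^p\frac{dx}{|x|^\mu},\qquad Y(u)^q=\int_{\R^N}|u|^q\frac{dx}{|x|^\theta},\qquad Z(u)^r=\int_{\R^N}|u|^r\frac{dx}{|x|^s}.
\]
Throughout the paper
\[
A=N-p-\mu,\quad B=N-\theta,\quad L=N-s,\quad \alpha=\frac{L-A}p=\frac{p+\mu-s}p,\quad K=L-\alpha .
\]
The admissible parameters are
\begin{equation}\tag{C0}\label{C0}
\begin{gathered}
A,B,L>0,\qquad \frac Ap\ne\frac Bq,\qquad \frac Lr=a\frac Ap+(1-a)\frac Bq,\qquad 0<a<1,\\
\frac1r\ge a\Big(\frac1p-\frac1N\Big)+\frac{1-a}q .
\end{gathered}
\end{equation}
The following theorem was proved in \cite{CKN}. It is also valid for $N=1$.

\medskip
\noindent\textbf{Theorem A.} \emph{Under \eqref{C0}, $Z(u)\le CX(u)^aY(u)^{1-a}$ for all $u\in C_0^\infty(\R^N)$.}
\medskip

Let $D$ be the set of $u\in W^{1,p}_{loc}(\R^N\setminus\{0\})$ with $X(u)+Y(u)<\infty$. Since $A>0$, truncation, cut-off and mollification show that $C_0^\infty(\R^N)$ is dense in $D$. We write $\CK$ for the supremum of $Z/(X^aY^{1-a})$ over $D\setminus\{0\}$, and $\CR$ for the supremum over radial functions.

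For $a=1$ the symmetry problem is solved. When $p=2$, symmetry breaking was found by Catrina and Wang \cite{CW} and by Felli and Schneider \cite{FS}, and Dolbeault, Esteban and Loss \cite{DEL} proved symmetry in the remaining range. For general $p$, Caldiroli and Musina \cite{CM} proved that symmetry breaks when $\alpha K>N-1$. After partial results in \cite{HK,ABCMP}, the converse was obtained by McGillivray \cite{Mc} for $N=2$ and very recently by Fan, Li and Zhang \cite{FLZ} for $N\ge3$. Both proofs rest on a weighted isoperimetric inequality.

Less is known for $0<a<1$. Lam and Lu \cite{LL} proved that maximizers exist and are radial when
\begin{equation}\tag{C1}\label{C1}
0<\mu<N-p,\qquad \theta\le\frac{N\mu}{N-p}\le s<N,\qquad 1\le q<r<p^*:=\frac{Np}{N-p}.
\end{equation}
They computed the maximizers for the exponents of Del Pino and Dolbeault \cite{DD} when $\theta=s=\frac{N\mu}{N-p}$. As far as we know, an exact threshold has been found only for $p=2$, $\theta=s$, $r=2(q-1)$, by Dolbeault, Esteban, Loss and Muratori \cite{DELM}; the symmetry breaking half of that result is from \cite{BDMN}.

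We replace \eqref{C1} by
\begin{equation}\tag{C2}\label{C2}
\theta\le s,\qquad N\alpha\le L,\qquad \alpha K\le N-1 .
\end{equation}
The second condition reads $N\mu\le(N-p)s$. If $p<N$ and $\mu\ge0$, it implies the third. So \eqref{C2} contains \eqref{C1}, drops the bound $\theta\le\frac{N\mu}{N-p}$, and allows $\mu<0$.

\begin{theorem}\label{T1}
Assume \eqref{C0}, \eqref{C2} and $(\mu,\theta,s)\ne(0,0,0)$. Then $\CK$ is attained. Up to sign, every maximizer is radial and nonincreasing.
\end{theorem}

Theorem \ref{T1} follows from the isoperimetric inequalities of \cite{FLZ,Mc} by a standard rearrangement argument, and its depth lies in those papers. The next two theorems show that its range is optimal.

\begin{theorem}\label{T2}
Assume \eqref{C0} and $\theta=s$. Then $\CK=\CR$ if and only if $\alpha K\le N-1$, that is,
\[
(p+\mu-s)\big(p(N-1)-\mu-(p-1)s\big)\le p^2(N-1).
\]
If this fails and $N\alpha<L$, then maximizers exist and none of them is radial.
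\end{theorem}

\begin{theorem}\label{T3}
Let $1<p<N$, $\mu\le0$ and $\theta,s<N$. Suppose that some pair $1\le q<r<p^*$ satisfies \eqref{C0}. Then $\CK=\CR$ for all such pairs if and only if $\theta\le s$ and $\alpha K\le N-1$.
\end{theorem}

The explicit maximizers of \cite{LL,DELM} extend as follows.

\begin{theorem}\label{T4}
Assume \eqref{C0}, $\theta=s$, $0<\alpha K\le N-1$ and $(\mu,s)\ne(0,0)$. Put $n=L/\alpha$ and
\[
W(\rho)=\begin{cases}(1+\rho^{p'})^{-\frac{p-1}{q-p}}&\text{if } p<q<r=p'(q-1),\\[2pt]
(1-\rho^{p'})_+^{\frac{p-1}{p-r}}&\text{if } q=p'(r-1)<r<p.\end{cases}
\]
In both cases the maximizers are exactly the functions $cW(\lambda|x|^\alpha)$ with $c\neq0$, $\lambda>0$. With norms taken for the measure $\rho^{n-1}d\rho$ on $(0,\infty)$,
\[
\CK=|\Sp|^{-\frac an}\,\alpha^{-\frac{a(n-1)}n}\,\frac{\|W\|_r}{\|W'\|_p^a\|W\|_q^{1-a}} .
\]
\end{theorem}

When $\theta>s$, rearrangement increases $Y$ and the method above breaks down. The most studied family of this kind is
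\begin{equation}\tag{C3}\label{C3}
p=q=2,\qquad \theta=\mu+2<N,\qquad L=\frac{rA}2,\qquad 0<a_N:=\frac{N(r-2)}{2r}\le a<1 .
\end{equation}
Here $A/p=B/q$, so $a$ is a free parameter. The inequality still holds \cite{CKN}, and we define $\CK$ and $\CR$ as before. Dolbeault, Esteban, Tarantello and Tertikas \cite{DETT} found the threshold of linear instability, and showed that symmetry can break before it when $a$ is near $a_N$. A partial symmetry range is given in \cite{DEFT}. The expansions and numerics of Dolbeault and Esteban \cite{DE} indicate that the linear threshold is the true one for larger $a$. We prove this for $a$ close to $1$.

\begin{theorem}\label{T5}
For each $N\ge2$ and $r$ with $0<a_N<1$ there is $a_0=a_0(N,r)<1$ with the following property. Assume \eqref{C3} and $a>a_0$. Then $\CK=\CR$ if and only if
\[
\lambda_*:=\frac{A^2}4\cdot\frac{r+2}{(2a-1)r+2}\le\frac{4(N-1)}{r^2-4}.
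\]
In that case the maximizers are the multiples and dilations of
\[
|x|^{-A/2}\Big(\cosh\big(\tfrac{r-2}2\sqrt{\lambda_*}\,\log|x|\big)\Big)^{-\frac2{r-2}}.
\]
\end{theorem}

The main tool is Lemma \ref{Lkey}, which shows that the isoperimetric constant deteriorates only quadratically past the threshold. The same lemma applies to the inequalities with an arbitrary norm, for which \cite{LL} obtained the range \eqref{C1}. In Theorem \ref{T6} we show that $\alpha K=N-1$ remains the exact threshold for norms close to the Euclidean one, but not for all norms.

We do not determine the symmetry range for all $(p,q,r,\mu,\theta,s)$. Section \ref{S6} shows that the natural guess, that symmetry is equivalent to linear stability, is false for $\theta<s$, as it is for $\theta>s$.

\section{Preliminaries and some lemmas}

In view of Section \ref{S5}, we work here with a norm $H$ on $\R^N$ and its dual norm $H^*$. In $X,Y,Z$ we replace $|x|$ by $H(x)$ and $|\nabla u|$ by $H^*(\nabla u)$. The words radial and ball refer to $H$. We call $H$ \emph{regular} if it is $C^5$ and $D^2(H^2)>0$ away from $0$.

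Write $x=e^t\omega$ with $H(\omega)=1$. Up to a constant factor, $dx=e^{Nt}dt\,d\sigma(\omega)$, where $\sigma$ is a probability measure. Functions of $\omega$ are extended as $0$-homogeneous functions, and radial functions are written $U(t)$.

\subsection{Existence and rearrangement}

\begin{lemma}\label{Lex}
Under \eqref{C0}, $\CR$ is attained. If the last inequality in \eqref{C0} is strict, so is $\CK$.
\end{lemma}

\begin{proof}
Suppose that the inequality is strict. Since $A/p\ne B/q$, we can dilate and multiply a maximizing sequence so that $X(u_j)=Y(u_j)=1$. Along a subsequence, $u_j\to u$ weakly in $W^{1,p}_{loc}(\R^N\setminus\{0\})$ and a.e., so $X(u),Y(u)\le1$. Condition \eqref{C0} persists, with a nearby $a$, if $s$ is replaced by $s\pm\delta$ or $r$ by $r+\delta$. By Theorem A, the functions $|u_j|^rH^{-s}$ are therefore tight and equi-integrable. Hence $Z(u_j)\to Z(u)$, and $u$ is a maximizer.

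The radial problem is a CKN problem for even functions in dimension one. In that dimension the last inequality in \eqref{C0} is strict, so the same proof applies.
\end{proof}

For $K,L>0$ and $E\subset\R^N\setminus\{0\}$, set
\[
V(E)=\int_EH^{L-N}dx,\qquad P(E)=\int_{\partial^*E}H(x)^{K-N+1}H^*(\nu)\,d\mathcal H^{N-1}.
\]
Let $E^*$ be the centered ball with $V(E^*)=V(E)$, and let
\[
\Pi=\inf\big\{P(E)/P(E^*):0<V(E)<\infty\big\}\le1 .
\]
If $V(E)$ and $P(E)$ are finite, then $E$ is bounded on almost every ray. Let $R(\omega)$ be its outer radius. Since $H^*(\nu)\ge|\omega\cdot\nu|$, we have, with $c=N|\{H<1\}|$,
\begin{equation}\label{ray}
P(E)\ge c\int R^Kd\sigma\ge K\int_EH^{K-N}dx,\qquad V(E)\le\frac cL\int R^Ld\sigma .
\end{equation}
In particular $P(E)\ge P(E^*)$ for radial $E$.

\medskip
\noindent\textbf{Theorem B.} \emph{Let $H$ be Euclidean, $N\alpha\le L$ and $\alpha K\le N-1$, where $\alpha=L-K$. Then $\Pi=1$. Unless $(K,L)=(N-1,N)$, the only minimizers are the centered balls.}
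\medskip

For $0<N\alpha<L$ this is \cite[Theorem 1.2]{FLZ} if $N\ge3$, read in the variable $|x|^\alpha$ with $n=L/\alpha$. For $N=2$ it is \cite[Theorem 1.1]{Mc}. The other cases are elementary; see also \cite{ABCMP}. If $\alpha\le0$, apply Jensen's inequality in \eqref{ray}; equality forces $\nu=\pm\omega$ and $E$ star-shaped. If $N\alpha=L$, then $\alpha\le1$. The map $x\mapsto|x|^{\alpha-1}x$ turns $V$ into a multiple of Lebesgue measure and $P$ into $\int(\nu_{\rm rad}^2+\alpha^{-2}|\nu_{\rm tan}|^2)^{1/2}$, so the classical isoperimetric theorem applies.

Let $u^*$ be the radial nonincreasing function with $\{u^*>z\}=\{|u|>z\}^*$ for $z>0$. The next lemma is the usual P\'olya-Szeg\H o principle; compare \cite{ABCMP,FLZ}.

\begin{lemma}\label{LPS}
Let $X(u),Z(u)<\infty$ and $\Pi>0$. Then $Z(u^*)=Z(u)$ and $X(u)\ge\Pi X(u^*)$. If $\Pi=1$ and $X(u)=X(u^*)$, then almost every nonempty level set $\{|u|>z\}$ is a minimizer for $\Pi$. For radial $u$, we have $X(u)\ge X(u^*)$ whatever the value of $\Pi$.
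\end{lemma}

\begin{proof}
Let $E_z=\{|u|>z\}$, $m(z)=V(E_z)$ and $e(z)=\int_{E_z}H^*(\nabla u)^pH^{-\mu}$. Note that $K-N+1=-\mu/p-s/p'$. The coarea formula and H\"older's inequality give
\[
\int_{z_1}^{z_2}P(E_z)\,dz\le\big(e(z_1)-e(z_2)\big)^{1/p}\,V(\{z_1<|u|<z_2\})^{1/p'} .
\]
Together with $P(E_z)\ge\Pi P(E_z^*)$, this shows that $u^*$ is locally absolutely continuous. It also gives $P(E_z)^p\le|e'(z)||m'(z)|^{p-1}$ for a.e.\ $z$. Thus
\[
X(u)^p\ge\int P(E_z)^p|m'|^{1-p}dz,\qquad\text{whereas}\qquad X(u^*)^p=\int P(E^*_z)^p|m'|^{1-p}dz ,
\]
with both integrals over $0<z<\sup|u|$. All the assertions follow.
\end{proof}

\subsection{Perturbations of balls}

For a differentiable norm $H$ and $T=T(\omega)$ of class $C^1$, put $F(\nabla T)=H^*(\nabla H(\omega)-\nabla T(\omega))$ and $E_T=\{e^t\omega:t<T(\omega)\}$. Then
\[
J(T):=\log\frac{P(E_T)}{P(E_T^*)}=\log\int e^{KT}F(\nabla T)\,d\sigma-\frac KL\log\int e^{LT}d\sigma .
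\]
Let $H$ be regular. Since $\nabla H^*(\nabla H(\omega))=\omega$ and $\omega\cdot\nabla T=0$, we have $F(\zeta)=1+\frac12Q(\zeta)+O(|\zeta|^3)$ with a quadratic form $Q=Q_\omega$. Denote by $J_k$ the term of degree $k$ in the Taylor expansion of $J$. Then $J_1=0$ and
\[
2J_2(T)=\int Q(\nabla T)\,d\sigma-\alpha K\Var_\sigma T .
\]
For $(K,L)=(N-1,N)$, Wulff's inequality says that $J\ge0$, with equality for translates of the unit ball. The translate by $\varepsilon\xi$ has $T=\varepsilon f_\xi+O(\varepsilon^2)$, where $f_\xi=\xi\cdot\nabla H$ is odd. So the form $\int Q(\nabla T)d\sigma-(N-1)\Var_\sigma T$ is nonnegative and vanishes at $f_\xi$. We obtain Hilbert's classical identity
\begin{equation}\label{eig}
\int Q(\nabla f_\xi,\nabla w)\,d\sigma=(N-1)\int f_\xi w\,d\sigma\qquad\text{for all }w .
\end{equation}

The following lemma extends the instability results of \cite{FS,CM,BDMN}. It needs no explicit formula for the radial profile.

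\begin{lemma}\label{Lbreak}
Let $H$ be regular and $\alpha K>N-1$. Let $U$ be radial, with $0<X(U)<\infty$ and $|U'(t)|\le Ce^{p'\alpha t}$ for $t$ near $-\infty$. Then there is $u$, equimeasurable with $U$ for the measure $V$, such that $X(u)<X(U)$.
\end{lemma}

\begin{proof}
Take $f=f_\xi$ with $\int f^2d\sigma=1$, and $\chi\in C_0^\infty(\R)$. For small $\varepsilon$ define $\Theta$ and $u$ by
\[
e^{L\Theta(t,\omega)}=e^{Lt}\big(1+\varepsilon L\chi(t)f(\omega)\big),\qquad u(e^{\Theta(t,\omega)}\omega)=U(t).
\]
Then $e^{L\Theta}\Theta_t=e^{Lt}(1+\varepsilon(L\chi+\chi')f)$. Since $f$ has mean zero, $u$ and $U$ are equimeasurable. Up to a constant factor,
\[
X(u)^p=\iint|U'|^pe^{At}\big(1+\varepsilon(L\chi+\chi')f\big)^{1-p}(1+\varepsilon L\chi f)^{pK/L}F(\nabla\Theta)^p\,dt\,d\sigma ,
\]
because $A+(p-1)L=pK$. The term of order $\varepsilon$ vanishes. By \eqref{eig}, the coefficient of $\varepsilon^2$ is
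\[
\frac p2\int|U'|^pe^{At}\Big[(p-1)(\chi'+\alpha\chi)^2+(N-1-\alpha K)\chi^2\Big]dt .
\]
Since $\alpha>0$ and $pp'\ge4$, the function $|U'|^pe^{(A-2\alpha)t}$ is integrable. Take $\chi=e^{-\alpha t}\zeta(t/j)$, where $\zeta\in C_0^\infty(\R)$ equals $1$ near $0$. The coefficient is then negative for large $j$.
\end{proof}

\subsection{The isoperimetric problem near the threshold}

At $\alpha K=N-1$ the form $J_2$ is degenerate, so Theorem B does not by itself survive perturbation. We have to go to fourth order. The scheme of the proof (compactness, regularity, expansion on nearly spherical sets) is that of Fuglede \cite{Fu} and Cicalese and Leonardi \cite{CL}. A fourth order nondegeneracy for the CKN inequality with $p=2$, $a=1$ was found by Frank and Peteranderl \cite{FP}.

\begin{lemma}\label{Lkey}
Let $\alpha_0=L_0-K_0$ satisfy $0<N\alpha_0<L_0$ and $\alpha_0K_0\le N-1$. There is $C$ such that the following holds whenever $(H,K,L)$ is close enough to $(|\cdot|,K_0,L_0)$ in $C^5(\Sp)\times\R^2$.
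\begin{enumerate}
\item If $\alpha K\le N-1$, then $\Pi=1$ and the only minimizers are the centered balls.
\item If $\alpha K>N-1$, then $\log\Pi\ge-C(\alpha K-N+1)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma=K/L\in(\frac{N-1}N,1)$ and $I=\inf P/V^\gamma$. This problem has the same minimizers as $\Pi$, and it is invariant under dilations.

\emph{Step 1: compactness.} Let $(H_j,K_j,L_j)$ converge within a small neighborhood of $(|\cdot|,K_0,L_0)$. Let $V(E_j)=1$ and $P(E_j)-I_j\to0$, where $P$ and $V$ are computed with the $j$-th data. Apply the Sobolev inequality on each shell $S_i=\{2^i\le|x|<2^{i+1}\}$, rescale, sum, and use \eqref{ray}. This gives
\[
\sum_iV(E\cap S_i)^\gamma\le CP(E)\qquad\text{for every }E .
\]
Hence $I_j\ge c>0$, and after a dilation $V(E_j\cap S_0)\ge c$. A subsequence converges in $L^1_{loc}(\R^N\setminus\{0\})$ to a set $E$ with $v:=V(E)\in(0,1]$ and $P(E)\le\liminf I_j$.

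Cut $E_j$ along two spheres, with radii in $(\frac1{2R},\frac1R)$ and in $(R,2R)$. By Fubini's theorem, we can choose the radii so that the perimeter created is at most $C\int|x|^{K_j-N}$, taken over the part of $E_j$ in these two shells. By \eqref{ray} applied to $E$, this tends to $0$ when $j\to\infty$ and then $R\to\infty$. Apply $P\ge I_jV^{\gamma_j}$ to the middle piece and to the rest. In the limit we get $1\ge v^\gamma+(1-v)^\gamma$, so $v=1$.

With constant data, this shows that minimizers exist. Now let the data tend to $(|\cdot|,K_0,L_0)$, and let $E_j$ be minimizers. Testing with balls shows that $\limsup I_j$ is at most the Euclidean infimum. By Theorem B, the limit $E$ is a centered ball, and we rescale it to be the unit ball.

\emph{Step 2: the minimizers are graphs.} Suppose that $E'\triangle E_j$ is compactly contained in $\{\frac14<|x|<4\}$. From $P(E')\ge I_jV(E')^{\gamma_j}$ we get $P(E_j)\le P(E')+C|E'\triangle E_j|$. The integrands $H_j^{K_j-N+1}H_j^*(\nu)$ are uniformly smooth and uniformly elliptic in this region.

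For such almost minimizers, $L^1$ convergence to a smooth set implies $C^1$ convergence of the boundaries. This follows from the density estimates and the $\varepsilon$-regularity theorem; see \cite{DS,DPM}. Thus $E_j$ coincides in $\{\frac12<|x|<2\}$ with a set $E_{T_j}$, and $T_j\to0$ in $C^1$.

Write $E_j=(E_{T_j}\setminus E')\cup E''$ with $E'\subset\{|x|\le\frac12\}$ and $E''\subset\{|x|\ge2\}$. The three perimeters add up, so
\[
\big(V(E_{T_j})+V(E'')\big)^{\gamma_j}\ge V(E_{T_j})^{\gamma_j}+V(E')^{\gamma_j}+V(E'')^{\gamma_j}.
\]
Hence $E'$ and $E''$ are null sets, and $\log\Pi=J(T_j)$.

\emph{Step 3: expansion.} It remains to estimate $J(T)$ when $\delta=\|T\|_{C^1}$ is small. We may assume $\int T\,d\sigma=0$. Put $d=N-1$. If $\alpha_0K_0<d$, then $J_2\ge c\|T\|_{H^1}^2$ for all nearby data, and (1) follows.

Let $\alpha_0K_0=d$. Then $\alpha_0<1$ and $K_0>d$. Write $T=f_\xi+w$, with $w$ orthogonal in $L^2(\sigma)$ to the constants and to all the $f_\eta$. Then $|\xi|+\|w\|_{C^1}\le C\delta$. By \eqref{eig}, $J_2(T)=\frac12(d-\alpha K)\int f_\xi^2d\sigma+J_2(w)$. Since $H$ is even and $f_\xi$ is odd, $J_3(f_\xi)=0$. The other terms of degree at least three are either kept below or bounded by $C(\delta\|w\|_{H^1}^2+|\xi|^3\|w\|_{H^1}+|\xi|^5)$. Therefore
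\begin{equation}\label{exp}
J(T)=\frac{d-\alpha K}2\int f_\xi^2d\sigma+G(\xi,w)+O\big(\delta(\|w\|_{H^1}^2+|\xi|^4)\big),
\end{equation}
where $G(\xi,w)=J_2(w)+J_3'(f_\xi)[w]+J_4(f_\xi)$. We claim that
\begin{equation}\label{coer}
G(\xi,w)\ge c\big(\|w\|_{H^1}^2+|\xi|^4\big).
\end{equation}

Identify the unit spheres of the different norms radially. The coefficients of $G$, and the orthogonality conditions on $w$, depend continuously on $(H,K,L)$. So it suffices to prove \eqref{coer} for the Euclidean norm with $\alpha K=d$. In this case $J_2$ is coercive on spherical harmonics of degree at least two. By homogeneity and rotation invariance, it is enough to show that $\min_wG(e_1,w)>0$.

Put $f=\omega_1$, $h=f^2-\frac1N$ and $\mathsf v=\int h^2d\sigma=\frac{2d}{N^2(N+2)}$. The functional $J_3'(f)[w]$ is a combination of $\int f^2w$, $\int|\nabla f|^2w$ and $\int f\nabla f\cdot\nabla w$, so it is a multiple of $\int hw$. The minimum is therefore attained at some $w=bh$.

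Now $G(e_1,bh)$ is the coefficient of $\varepsilon^4$ in $J(T)$ for $T=\varepsilon f+\varepsilon^2bh$. Let $k_i$ be the cumulants of $T$ under $\sigma$, and let $\langle\cdot\rangle$ be the average with weight $e^{KT}$. Since $K(L-K)=d$,
\[
J(T)=-\frac d2k_2-\frac{d(L+K)}6k_3-\frac{d(L^2+LK+K^2)}{24}k_4+\log\big\langle\sqrt{1+|\nabla T|^2}\big\rangle+O(\varepsilon^5).
\]
The coefficients of $\varepsilon^4$ in $k_2,k_3,k_4$ are $b^2\mathsf v$, $3b\mathsf v$ and $-3\mathsf v/d$. We also have
\[
|\nabla T|^2=(1-f^2)(\varepsilon+2b\varepsilon^2f)^2,\qquad \int f^2(1-f^2)\,d\sigma=\frac{N\mathsf v}2 .
\]
So the coefficient of $\varepsilon^4$ in the logarithm is
\[
\mathsf v\Big[Nb^2+\frac{2N-1}2Kb-\frac{K^2}4-\frac{1+d(N+2)}8\Big].
\]
Adding these and using $L=K+\alpha$ and $\alpha K=d$, we find
\begin{align*}
\frac{G(e_1,bh)}{\mathsf v}&=\frac{N+1}2b^2+\frac{K(1-\alpha^2)}2b+\frac{(K^2-1)(1-\alpha^2)}8\\
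&\ge\frac{N(1-\alpha^2)(K^2+N-3)}{8(N+1)}>0 .
\end{align*}
This proves \eqref{coer}.

By \eqref{exp} and \eqref{coer}, every minimizer satisfies
\[
0\ge\log\Pi\ge-C(\alpha K-d)_+|\xi|^2+c\big(\|w\|_{H^1}^2+|\xi|^4\big).
\]
If $\alpha K\le d$, then $\xi=0$ and $w=0$, which is (1). Otherwise, minimizing over $|\xi|$ gives (2).
\end{proof}

\section{CKN inequalities under the condition \eqref{C2}}

In this section and the next, $H$ is the Euclidean norm.

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem B and Lemma \ref{LPS}, $X(u^*)\le X(u)$ and $Z(u^*)=Z(u)$. Next, $Y(u)^q=\int|u|^q|x|^{s-\theta}dV$, and $|x|^{s-\theta}$ is radially nondecreasing. Comparing each level set with its rearrangement gives $Y(u^*)\le Y(u)$. If $\theta<s$, equality holds only when $|u|=u^*$. Hence $\CK=\CR$, and this constant is attained by Lemma \ref{Lex}.

A maximizer $u$ satisfies $X(u)=X(u^*)$ and $Y(u)=Y(u^*)$. If $\theta<s$, the second equality gives $|u|=u^*$. If $\theta=s$, then $(K,L)\ne(N-1,N)$, and the same conclusion follows from the first equality, Lemma \ref{LPS} and Theorem B. Finally, $\{u^*>0\}$ is connected and $u^*$ is locally bounded below on it, so $u$ does not change sign.
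\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $B=L$, condition \eqref{C0} gives
\begin{equation}\label{bal}
\frac1r=\frac{aA}{pL}+\frac{1-a}q,\qquad\frac A{pL}=\frac1p-\frac\alpha L .
\end{equation}
In particular $q\ne r$, and the last inequality in \eqref{C0} is $N\alpha\le L$. So if $\alpha K\le N-1$, then \eqref{C2} holds and $\CK=\CR$ by the preceding proof.

Let $\alpha K>N-1$, so that $L>A$. By Lemmas \ref{Lex} and \ref{LPS}, there is a nonincreasing radial maximizer $U\geq0$ for $\CR$. It is positive near $t=-\infty$. Using variations that are constant near $-\infty$, we obtain there
\begin{equation}\label{EL}
e^{At}|U'(t)|^{p-1}=\int_{-\infty}^t\big(c_1U^{r-1}-c_2U^{q-1}\big)e^{L\tau}d\tau,\qquad c_1,c_2>0 .
\end{equation}
We claim that $c_1U^{r-1}-c_2U^{q-1}$ is bounded above. This is clear if $q>r$.

If $q<r$, then $r<pL/A$ by \eqref{bal}. H\"older's inequality gives $U\le Ce^{-At/p}$. Suppose that $U\le Ce^{-\beta t}$ near $-\infty$ with $0<\beta\le A/p$. Then \eqref{EL} gives $|U'|\le Ce^{-\beta't}$, where
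\[
(p-1)(\beta-\beta')=L-A-(r-p)\beta\ge\min\{L-A,\;L-rA/p\}>0 .
\]
After finitely many such steps we find that $U$ is bounded, which proves the claim.

Now \eqref{EL} gives $|U'|\le Ce^{p'\alpha t}$. Lemma \ref{Lbreak} provides a function with the same $Y$ and $Z$ and with smaller $X$. Hence $\CK>\CR$. The last assertion follows from Lemma \ref{Lex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $A\ge N-p$. If $\alpha K\le N-1$, then $\alpha\le1$, because $K=A+(p-1)\alpha$. Hence $L=A+p\alpha\ge N\alpha$. So the stated conditions imply \eqref{C2}, and they are sufficient.

For the converse, define $r_1$ by $\frac1r=\frac a{r_1}+\frac{1-a}q$, and put $\lambda=ar/r_1$ and $L_1=r_1A/p$. Then \eqref{C0} says that $L_1/r_1\neq B/q$ and
\begin{equation}\label{par}
(r,L)=\lambda(r_1,L_1)+(1-\lambda)(q,B),\qquad0<\lambda<1,\qquad0<r_1\le p^* .
\end{equation}
Let $Z_1$ be defined as $Z$, with $(r_1,L_1)$ in place of $(r,L)$. For $r_1>p$, let $R(r_1)$ be the supremum of $Z_1/X$ over radial functions. It is attained by the Bliss function $(1+e^{p'\alpha_1t})^{-A/(p\alpha_1)}$, where $\alpha_1=(L_1-A)/p$, and it is continuous in $r_1$; see \cite{HK}. H\"older's inequality gives $Z\le Z_1^aY^{1-a}$, so
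\begin{equation}\label{hol}
\CR\le R(r_1)^a .
\end{equation}
Put $L^*=p^*A/p$. The condition $N\alpha\le L$ is the same as $L\le L^*$.

Suppose that the conditions of the theorem fail. If $B=L$, we apply Theorem \ref{T2}. If $B<L$, then $L<L_1\le L^*$ by \eqref{par} for the given pair. So two cases remain.

\emph{Case 1: $L<B$, $L\le L^*$ and $\alpha K>N-1$.} Take $q=1$ and let $\lambda\uparrow1$ in \eqref{par}. Then $L_1\uparrow L$, the pair $(q,r)$ is admissible, $a\to1$, and $r,r_1\to r_0=pL/A\in(p,p^*]$. By \eqref{hol}, $\limsup\CR\le R(r_0)$. By Lemma \ref{Lbreak} applied to the Bliss function, and by density, some $u\in C_0^\infty$ has $Z(u)>R(r_0)X(u)$ for $r=r_0$. Testing with this $u$ gives $\liminf\CK>R(r_0)$.

\emph{Case 2: $L$ lies strictly between $B$ and $L^*$.} Take $r_1=p^*$, which fixes $\lambda\in(0,1)$, and let $q\uparrow p^*$. Then $q<r<p^*$, the pair is admissible and $a\to\lambda$. Equality holds in the last condition of \eqref{C0}. Hence, for $\varphi\in C_0^\infty$, the quotient of $\varphi((x-e_1)/\delta)$ tends to the unweighted quotient of $\varphi$ as $\delta\to0$. It follows that $\liminf\CK\ge S^\lambda$, where $S$ is the best constant in $\|u\|_{p^*}\le S\|\nabla u\|_p$. On the other hand, the substitution $\rho=|x|^{A/(N-p)}$ gives
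\[
R(p^*)=\Big(\frac{N-p}A\Big)^{1-\frac1N}S .
\]
If $\mu<0$, then $R(p^*)<S$, and \eqref{hol} concludes the proof.

Let $\mu=0$. Then $L^*=N$, so $\theta\neq0$. Suppose that $\CR\to S^\lambda$ along a sequence $q_j\uparrow p^*$. Let $u_j\ge0$ be radial maximizers with $X(u_j)=1$. Both the Sobolev inequality and H\"older's inequality are then asymptotically saturated.

By Lions' compactness theorem \cite{Li}, after dilations and passing to a subsequence, $u_j$ converges in $L^{p^*}$ and a.e.\ to a positive function. Let $g_j$ and $h_j$ be the probability densities proportional to $u_j^{p^*}$ and $u_j^{q_j}|x|^{-\theta}$. Saturation in H\"older's inequality means that
\[
\int\big(\lambda g_j+(1-\lambda)h_j-g_j^\lambda h_j^{1-\lambda}\big)\,dx\to0 .
\]
The integrand is nonnegative, so $h_j/g_j\to1$ a.e.\ along a subsequence. But $h_j/g_j=c_ju_j^{q_j-p^*}|x|^{-\theta}$, and $u_j^{q_j-p^*}\to1$ a.e. This contradicts $\theta\ne0$.
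\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{T1}, it suffices to consider $u=U(\rho)$, with $\rho=|x|^\alpha$ and $U\ge0$ nonincreasing. Then
\[
X^p=|\Sp|\alpha^{p-1}\|U'\|_p^p,\qquad Y^q=|\Sp|\alpha^{-1}\|U\|_q^q,\qquad Z^r=|\Sp|\alpha^{-1}\|U\|_r^r .
\]
By \eqref{bal}, this gives the prefactor in the statement, and also $r<\frac{np}{n-p}$. It remains to solve the radial problem in the real dimension $n$. We follow the transport proof of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. All integrals are taken with respect to $\rho^{n-1}d\rho$.

Let $(b,e)=(q,r)$ in the first case and $(b,e)=(r,q)$ in the second. Thus $e=p'(b-1)$, and $\gamma=b/e$ satisfies $n(1-\gamma)<1$. By dilation and multiplication, we may assume $\|U\|_e=\|W\|_e$ and $\|U'\|_p=\|W'\|_p$. Let $\Gamma$ be the increasing map that transports $U^e$ to $W^e$. On $\{U>0\}$ we have $U^e=W(\Gamma)^e\mathcal J$, where $\mathcal J=(\Gamma/\rho)^{n-1}\Gamma'$. The arithmetic-geometric mean inequality and concavity give
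\[
\frac{\mathcal J^{1-\gamma}}{1-\gamma}\le\frac1{1-\gamma}-n+\Gamma'+(n-1)\frac\Gamma\rho ,
\]
with equality only where $\Gamma'=\Gamma/\rho=1$. Multiply by $U^b$, integrate by parts, and apply H\"older's inequality:
\[
\frac1{1-\gamma}\int W^b\le\Big(\frac1{1-\gamma}-n\Big)\int U^b+b\|U'\|_p\Big(\int W^e\rho^{p'}\Big)^{1/p'} .
\]
Equality holds for $U=W$, because $|W'|^p$ is proportional to $W^e\rho^{p'}$. Subtracting, we get
\[
\Big(\frac1{1-\gamma}-n\Big)\Big(\int U^b-\int W^b\Big)\ge0 ,
\]
with equality only if $U=W$. The first factor is positive in the first case and negative in the second. In both cases $W$ has the larger quotient.
\end{proof}

\section{CKN inequalities in the regime \eqref{C3}}

\begin{proof}[Proof of Theorem \ref{T5}]
Put $\Lambda=A^2/4$ and $v(t,\omega)=e^{At/2}u(e^t\omega)$. On the cylinder $\R\times\Sp$ we have
\[
X^2=\|\nabla v\|_2^2+\Lambda\|v\|_2^2,\qquad Y=\|v\|_2,\qquad Z=\|v\|_r .
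\]
Let $\mathcal S(\lambda)$ be the infimum of $(\|\nabla v\|_2^2+\lambda\|v\|_2^2)/\|v\|_r^2$. Let $\mathcal S_*(\lambda)$ be the infimum over functions of $t$ alone. By scaling, $\mathcal S_*(\lambda)=\mathcal S_*(1)\lambda^\beta$ with $\beta=\frac{r+2}{2r}$. Set $\lambda_0=\frac{4(N-1)}{r^2-4}$.

We use two known facts. For $\lambda>\lambda_0$ we have $\mathcal S<\mathcal S_*$ \cite{FS}. For $\lambda\le\lambda_0$ we have $\mathcal S=\mathcal S_*$, and the minimizers are the multiples and translates of $\cosh(\frac{r-2}2\sqrt\lambda\,t)^{-2/(r-2)}$ \cite{DEL}.

Put $\varepsilon=1-a$, and assume $\varepsilon<\beta$. We have $\min_{y>0}y^{-\varepsilon}(X^2+yY^2)=c_aX^{2a}Y^{2\varepsilon}$, with $c_a=a^{-a}\varepsilon^{-\varepsilon}$. Therefore
\[
c_a\,\CK^{-2}=\inf_{\lambda>\Lambda}\Phi(\lambda),\qquad\Phi(\lambda)=(\lambda-\Lambda)^{-\varepsilon}\mathcal S(\lambda).
\]
The same formula holds for $\CR$, with $\Phi_*(\lambda)=(\lambda-\Lambda)^{-\varepsilon}\mathcal S_*(\lambda)$. The function $\Phi_*$ has a unique minimum, at $\Lambda\beta/(\beta-\varepsilon)=\lambda_*$. If $\lambda_*>\lambda_0$, then $\Phi(\lambda_*)<\Phi_*(\lambda_*)$, and symmetry is broken.

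Let $\lambda_*\le\lambda_0$, that is, $\lambda_0-\Lambda\ge\varepsilon\lambda_0/\beta$. We claim that $\Phi(\lambda)>\Phi(\lambda_0)$ for all $\lambda>\lambda_0$, provided $\varepsilon$ is small in terms of $N$ and $r$. Write $\lambda=\lambda_0(1+x)$. It suffices to prove
\begin{equation}\label{goal}
\ell(x):=\log\frac{\mathcal S(\lambda)}{\mathcal S(\lambda_0)}>\varepsilon\log\Big(1+\frac{\beta x}\varepsilon\Big)\qquad\text{for all }x>0 .
\end{equation}

The constant $\mathcal S(\lambda)$ is the infimum of $X^2/Z^2$ for the weights $A=2\sqrt\lambda$ and $L=r\sqrt\lambda$. For these weights, $\alpha K=(N-1)(1+x)$ and $N\alpha/L=a_N<1$. Lemma \ref{LPS} gives $\mathcal S\ge\Pi^2\mathcal S_*$. By Lemma \ref{Lkey}, there are $C_1$ and $x_0$, depending only on $N$ and $r$, such that
\[
\ell(x)\ge\beta x-C_1x^2\qquad\text{for }0<x\le x_0 .
\]
We may assume $x_0<\beta/(4C_1)$. If $\varepsilon\le\beta x_0$, the inequality $\log(1+y)\le y-\frac{y^2}{2(1+y)}$ gives
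\[
\varepsilon\log\Big(1+\frac{\beta x}\varepsilon\Big)\le\beta x-\frac{\beta^2x^2}{2(\varepsilon+\beta x)}<\beta x-C_1x^2\qquad\text{for }0<x\le x_0 .
\]
This proves \eqref{goal} for $x\le x_0$.

The function $\ell$ is nondecreasing and $\ell(x_0)>0$. The Gagliardo-Nirenberg inequality $\|v\|_r\le C\|v\|_{H^1}^{a_N}\|v\|_2^{1-a_N}$ on the cylinder gives $\mathcal S(\lambda)\ge c\lambda^{1-a_N}$ for $\lambda\ge1$. Hence $\ell(x)\ge c\log(2+x)$ for $x\ge x_0$. The right side of \eqref{goal} is at most $\varepsilon\log\frac{2+x}\varepsilon$, which is less than $c\log(2+x)$ for small $\varepsilon$. The claim follows.

Thus $\Phi$ attains its infimum only at $\lambda_*$, and $\CK=\CR$. A function is a maximizer if and only if the corresponding $v$ is a minimizer for $\mathcal S(\lambda_*)$. This gives the stated form.
\end{proof}

\section{CKN inequalities with arbitrary norm}\label{S5}

The range \eqref{C1} is valid for general norms \cite{LL}, and by \eqref{eig} the instability at $\alpha K>N-1$ does not depend on the norm. One may therefore expect Theorem \ref{T2} to hold for every norm. This is true near the Euclidean norm and false in general. Put
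\[
\kappa_N=\frac{4(N-1)^2}{(2N-1)\log(2N-1)} .
\]
Then $\kappa_N<N-1$ for all $N\ge3$, and $\kappa_N\sim2N/\log N$ as $N\to\infty$.

\begin{theorem}\label{T6}
Assume \eqref{C0}.
\begin{enumerate}
\item If $H$ is regular, $\theta=s$ and $\alpha K>N-1$, then $\CK>\CR$.
\item Assume \eqref{C2} and $0<N\alpha<L$; equality $\alpha K=N-1$ is allowed. There is $\varepsilon=\varepsilon(N,K,L)>0$ such that the conclusion of Theorem \ref{T1} holds for every norm with $\|H-1\|_{C^5(\Sp)}<\varepsilon$.
\item Let $N\ge3$ and $\kappa_N<\kappa\le N-1$. Let $H$ be the $\ell^m$ norm, with $m$ finite and large in terms of $N$ and $\kappa$. Then $\CK>\CR$ whenever $\theta=s$, $\alpha K=\kappa$ and $L\ge L_0(N,p,m,\kappa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), the proof of Theorem \ref{T2} applies without change. For (2), repeat the proof of Theorem \ref{T1} with Lemma \ref{Lkey}(1) in place of Theorem B.

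For (3), let $U$ be a radial maximizer and $u=U(t-T(\omega))$. By \eqref{bal}, the quotient of $u$ equals
\begin{equation}\label{shift}
\CR\cdot\Bigg[\frac{\big(\int e^{LT}d\sigma\big)^{A/L}}{\int e^{AT}F(\nabla T)^pd\sigma}\Bigg]^{a/p}.
\end{equation}
Put $y=(\omega_1)_+^m$ and $v=1+(2N-2)y$, and take $T=T(y)=\frac2A\log v$. This choice is suggested by the extremal of the two-point logarithmic Sobolev inequality \cite{DSC}. A direct computation gives
\[
F^{m'}=(1-y)|1+myT'|^{m'}+y\,|1-m(1-y)T'|^{m'},\qquad m'=\frac m{m-1}.
\]
Hence $F=1+\frac{m^2}{2(m-1)}y(1-y)T'^2+O(A^{-3})$, uniformly as $A\to\infty$. Since $N\alpha\le L$ and $\alpha K=\kappa$, we have $L/A=1+p\kappa A^{-2}+O(A^{-3})$ as $L\to\infty$. Therefore
\begin{align*}
\int e^{AT}F^pd\sigma&=\int v^2d\sigma+\frac p{A^2}\mathcal E_m+O(A^{-3}),\\
\Big(\int e^{LT}d\sigma\Big)^{A/L}&=\int v^2d\sigma+\frac{p\kappa}{A^2}\Ent(v^2)+O(A^{-3}).
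\end{align*}
Here $\Ent(g)=\int g\log(g/\int g\,d\sigma)\,d\sigma$ and
\[
\mathcal E_m=\frac{2m^2(2N-2)^2}{m-1}\int y(1-y)\,d\sigma .
\]

Under $\sigma$, the variable $|\omega_1|^m$ has the Beta law with parameters $\frac1m$ and $\frac{N-1}m$, and the sign of $\omega_1$ is an independent fair sign. So $\int y(1-y)\,d\sigma=\frac{N-1}{2N(N+m)}$. As $m\to\infty$, the law of $y$ converges to the Bernoulli law with mean $\frac1{2N}$. It follows that
\[
\mathcal E_m\to\frac{4(N-1)^3}N,\qquad\Ent(v^2)\to\frac{N-1}N(2N-1)\log(2N-1).
\]
The ratio of these limits is $\kappa_N<\kappa$. Hence the bracket in \eqref{shift} exceeds $1$ if we first fix $m$ large and then take $L$ large.
\end{proof}

\section{Further comments}\label{S6}

We return to the Euclidean norm. Condition \eqref{C0} and the value of $a$ are unchanged when $(A,B,L)$ is replaced by $\tau(A,B,L)$, $\tau>0$. Our first remark identifies the parameters for which symmetry never breaks along this ray. They include the family of Xia \cite{Xia}, for which equality holds in \eqref{always}.

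\begin{proposition}\label{P1}
Assume \eqref{C0}. Then $\CK=\CR$ for all $\tau>0$ if and only if
\begin{equation}\label{always}
\frac1r\ge\frac ap+\frac{1-a}q .
\end{equation}
If \eqref{always} fails, then $\CK>\CR$ for all large $\tau$.
\end{proposition}

\begin{proof}
If \eqref{always} holds, apply the radial inequality on each ray from the origin, and then H\"older's inequality for the probability measure $\sigma$. This gives $\CK\le\CR$.

Otherwise, let $U$ be a radial maximizer for $\tau=1$, and test with $U(\tau t)g(\omega)$. Hardy's inequality gives $\int|U|^pe^{At}dt<\infty$. So, as $\tau\to\infty$, the quotient of this function divided by $\CR$ tends to $\|g\|_r/(\|g\|_p^a\|g\|_q^{1-a})$. This exceeds $1$ if $g$ is a smooth approximation of the indicator function of a hemisphere.
\end{proof}

In Theorems \ref{T2} and \ref{T5}, the threshold is the point where a perturbation by a first spherical harmonic starts to improve the quotient. The next example shows that no such local criterion describes the whole region $\theta<s$.

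\begin{proposition}\label{P2}
Let $N\ge2$ and $1<p<2$. There are parameters satisfying \eqref{C0} and $\theta<s$ with the following properties. We have $\CK>\CR$. Nevertheless, at a maximizer for $\CR$, the second variation of the quotient is negative in every nonradial direction in $C_0^\infty(\R^N\setminus\{0\})$.
\end{proposition}

\begin{proof}
Fix $n\in(p,p')$ and $(A,L,B)=\alpha(n-p,\,n,\,n+p')$, and take $q=r>p$ close to $p$. Then \eqref{C0} holds and \eqref{always} fails. So $\CK>\CR$ for large $\alpha$.

Put $\rho=|x|^\alpha$, $k=\frac q{q-p}$ and $W=(1+\rho^{p'})^{1-k}$. We first check that $W$ is a radial maximizer, by an argument of the type used in \cite{LYZ}. By Lemma \ref{LPS}, we may consider a nonincreasing $U\ge0$. Normalize it so that $U^q$ and $W^q$ have the same integrals against $1$ and $\rho^{p'}$, for the measure $\rho^{n-1}d\rho$. Let $b=1+q/p'$. H\"older's inequality with the weight $1+\rho^{p'}$, which is an equality for $W$, gives $\|U\|_b\le\|W\|_b$. The radial inequality in the proof of Theorem \ref{T4}, with exponents $(b,q)$, then gives $\|U'\|_p\ge\|W'\|_p$, as required.

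The Euler-Lagrange equation is $(\rho^{n-1}|W'|^{p-1})'=gW^{q-1}\rho^{n-1}$, with $g=c_1-c_2\rho^{p'}$. In the second variation, radial directions contribute a nonpositive amount, and they decouple from the directions $\varphi$ with zero mean on every sphere. For the latter, the second variation is a negative multiple of
\[
\iint\Big[|W'|^{p-2}\Big((p-1)\varphi_\rho^2+\frac{|\nabla_\omega\varphi|^2}{\alpha^2\rho^2}\Big)-(q-1)gW^{q-2}\varphi^2\Big]\rho^{n-1}d\rho\,d\sigma .
\]
Let $\eta=\frac n{kp(p-1)}$ and $\varphi_0=\rho^\eta(1+\rho^{p'})^{-k}$. Differentiation gives
\begin{multline*}
-(p-1)\rho^{1-n}\big(\rho^{n-1}|W'|^{p-2}\varphi_0'\big)'-(q-1)gW^{q-2}\varphi_0\\
=(p-1)\eta(p'-n-\eta)\frac{|W'|^{p-2}}{\rho^2}\varphi_0 .
\end{multline*}
As $q\downarrow p$ we have $\eta\to0$, so the right side is positive. Writing $\varphi=\varphi_0\psi$ and integrating by parts, we see that the quadratic form is positive for every $\alpha>0$.
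\end{proof}

The exact threshold for general $\theta\ne s$ remains open, and so does the analogue of Theorem \ref{T3} for $\mu>0$. The constants $a_0$ in Theorem \ref{T5} and $\varepsilon$ in Theorem \ref{T6} come from a compactness argument and are not explicit.

\end{document}
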